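\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\DeclareMathOperator{\Lang}{\mathsf{Lang}}
\DeclareMathOperator{\ev}{\mathsf{ev}}
\DeclareMathOperator{\thr}{\mathsf{thr}}
\DeclareMathOperator{\pin}{\mathsf{in}}
\DeclareMathOperator{\pout}{\mathsf{out}}
\DeclareMathOperator{\pmid}{\mathsf{mid}}
\DeclareMathOperator{\Cut}{\mathsf{Cut}}
\DeclareMathOperator{\Mid}{\mathsf{Mid}}
\DeclareMathOperator{\In}{\mathsf{In}}
\DeclareMathOperator{\Out}{\mathsf{Out}}
\DeclareMathOperator{\cur}{\mathsf{cur}}
\DeclareMathOperator{\hv}{\mathsf{hv}}
\DeclareMathOperator{\word}{\mathsf{word}}
\DeclareMathOperator{\View}{\mathsf{View}}
\newcommand*\ib{\vcenter{\hbox{\tiny$\bullet$}}}
\newcommand*\down{\mathord{\downarrow}}
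\newcommand*\subsu{\sqsubseteq}

\title{A Quantitative Kleene Theorem for Higher-Dimensional Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We determine the cost of the Kleene theorem for higher-dimensional
  automata. A rational expression of size $n$ whose language has width
  at most $d\le n/2$ is recognised by an automaton with $(n/d)^{O(d)}$
  cells, and this is optimal for all $n$ and $d$. Over a fixed
  alphabet we also find the exponent: expressions with $d$ parallel
  threads need $(n/d)^{(1+o(1))d}$ cells in the worst case as
  $n/d\to\infty$, uniformly in $d$. This sharper bound fails for
  unbounded alphabets. Both directions of the Kleene theorem have
  worst-case cost $2^{\Theta(n)}$. Our construction does not glue
  automata. Its cells assign states of a token machine to the faces of
  a cube, and we choose these states so that cells have short
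  descriptions.
\end{abstract}

\maketitle

\section{Introduction}

Higher-dimensional automata (HDAs), due to Pratt and van
Glabbeek~\cite{Pratt,Glabbeek}, represent $d$ concurrent events by a
$d$-dimensional cell. They accept interval pomsets with interfaces,
and their languages are closed under making executions less
concurrent. Fahrenberg, Johansen, Struth and Ziemia\'nski~\cite{FJSZ}
proved a Kleene theorem for them: finite HDAs recognise exactly the
languages built from singletons by union, gluing, parallel composition
and Kleene plus. Their theorem does not say how many cells an
expression requires. We answer this question with matching upper and
lower bounds.

The difficulty lies in gluing. An event may continue from one factor
of a gluing into the next, and down-closure allows it to shrink to any
part of its lifetime. An automaton with silent transitions handles
this easily. In an HDA, however, each cell must determine all of its
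faces, and neighbouring cells must agree on the faces they share.
In~\cite{FJSZ} this is achieved by cylinders, which enlarge the
automaton at every gluing and every Kleene plus.

Later work gives other constructions. The Myhill--Nerode automaton of
Fahrenberg and Ziemia\'nski~\cite{FZ} is built from prefix quotients,
of which there can be exponentially many already for words. Bazille,
Dubut, Fahrenberg and Ziemia\'nski~\cite{BDFZ} give a Thompson-style
construction for partial HDAs, where faces may be missing and
languages need not be down-closed. For ordinary regular expressions,
Hromkovi\v{c}, Seibert and Wilke~\cite{HSW} construct automata with
$O(n\log^2n)$ transitions and no silent ones. We know of no earlier
single-exponential bound for translating general rational expressions
into HDAs, and of no polynomial bound for arbitrary fixed width.

We show that $(n/d)^{O(d)}$ cells suffice for expressions of size $n$
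and languages of width $d$, over any alphabet. Over a fixed alphabet
with at least two letters, the worst-case number $H(n,d)$ of cells for
expressions of size $n\ge2d$ with $d$ threads satisfies
\[
  \log H(n,d)=d\log\frac nd\;\pm\;O\Bigl(d\bigl(\log\tfrac nd\bigr)^{3/4}\Bigr).
\]
The leading term is attained by $d$ words running in parallel.
Interfaces, iteration and nested parallelism therefore affect only the
error term.

The article has three parts. Sections~\ref{s:overview}
and~\ref{s:prelim} explain the method and recall the definitions.
Section~\ref{s:main} states the theorem and reduces it to three
propositions. Sections~\ref{s:runs} to~\ref{s:lower} contain the
proofs. Those of the upper bounds do not use the Kleene theorem
of~\cite{FJSZ}.

\section{Overview}\label{s:overview}

An expression can be executed by a token machine, in which tokens
carry lists of events through the syntax tree. The language of the
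expression is the down-closure of the behaviour of this machine. For
example, in
\[
  ([a]\parallel[c\,\ib])*([b]\parallel[\ib\,c])
\]
a token carries $c$ from the first factor into the second. The
language also contains the words $cab$ and $abc$, in which $c$ is not
active at that moment. We therefore allow the events in a token to be
waiting or done, as well as active.

Fix a run of the machine. The events present at time $l$ span a cube.
Each face of this cube is compatible with a whole interval $[i,j]$ of
times around $l$. We select for this interval a machine state between
those at times $i$ and $j$, monotonically in $i$ and $j$. The
\emph{view} at time $l$ records the states selected for all faces.
Views are the cells of our HDA, so the task is to select states in
such a way that few views occur.

If we always select the state at time $i$, a view may contain about
$d$ states. If we select the time in $[i,j]$ divisible by the largest
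power of two, it contains $O(\log d)$ states. Two further ideas lead
to the optimal bounds.

First, a run segment that starts or terminates $L$ events can be
rerouted so that its midpoint has a description of $O(L\log(2+n/L))$
bits, given its endpoints. Summed over $L=1,2,4,\dotsc$, these costs
are dominated by the last one. This removes the factor $\log d$.

Second, for long intervals we select a state whose tokens sit on
separators of the syntax tree. Given any other state of the interval,
it costs only $O(\log\log(4n/d))$ bits per token. A view then pays the
full price of $d\log(n/d)$ bits just once.

\section{Automata and expressions}\label{s:prelim}

We follow~\cite{FJSZ}. All logarithms are to base $2$.

\subsection*{Ipomsets}

A \emph{conclist} is a finite totally ordered set of events labelled
in an alphabet $\Sigma$; up to isomorphism it is a word. An
\emph{ipomset} $P$ is a finite labelled set, taken up to isomorphism,
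with a strict \emph{precedence} order $<$, an \emph{event order}
comparing all $<$-incomparable events, and \emph{interfaces} $S_P$ and
$T_P$ consisting of minimal and maximal events, respectively. Only the
event order between incomparable events matters. The ipomset is
\emph{interval} if there are real intervals $[b(x),f(x)]$ such that
$x<y$ if and only if $f(x)<b(y)$. Its \emph{width} is the largest size
of an antichain.

We write $P\subsu Q$ if some bijection $P\to Q$ respects labels and
interfaces, reflects precedence and preserves the event order of
incomparable events. For a set $M$ of ipomsets, $M\down$ consists of
the interval ipomsets $P$ with $P\subsu Q$ for some $Q\in M$.

The parallel composition $P\parallel Q$ is the disjoint union, with
$P$ before $Q$ in the event order. The gluing $P*Q$ is defined if
$T_P\cong S_Q$. It identifies these conclists and makes
$P\setminus T_P$ precede $Q\setminus S_Q$. Both operations are
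monotone for $\subsu$.

A \emph{step} inserts one event into a conclist (\emph{starts} it) or
removes one (\emph{terminates} it). A conclist followed by a sequence
of steps defines an interval ipomset, the gluing of the steps. In it,
$x<y$ if $x$ is terminated before $y$ is started. Incomparable events
occur in a common conclist, which gives their event order, and the
interfaces are the first and last conclists.

\subsection*{Higher-dimensional automata}

An \emph{HDA} $X$ is a finite set of cells, with a conclist attached
to each cell and with subsets of start and accept cells. Write $X[U]$
for the cells with conclist $U$. For disjoint $A,B\subseteq U$ there
are face maps $\delta_{A,B}:X[U]\to X[U\setminus(A\cup B)]$, such that
$\delta_{\emptyset,\emptyset}$ is the identity and
$\delta_{A,B}\delta_{C,D}=\delta_{A\cup C,B\cup D}$. A path may go
from $\delta_{A,\emptyset}(x)$ to $x$, starting $A$, or from $x$ to
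$\delta_{\emptyset,B}(x)$, terminating $B$. It suffices to consider
singletons $A$ and $B$. The language $\Lang(X)$ consists of the
ipomsets of the paths from start to accept cells.

\subsection*{Rational expressions}

\emph{Expressions} are built from $\emptyset$, $\varepsilon$, $[a]$,
$[\ib\,a]$, $[a\,\ib]$ and $[\ib\,a\,\ib]$, for $a\in\Sigma$, by
$\cup$, $*$, $\parallel$ and ${}^+$. A bullet on the left or right
puts the event into the source or target interface. In the language
$\Lang(e)$ of an expression, $*$ and $\parallel$ are applied
elementwise and followed by $\down$, and $L^+=\bigcup_{k\ge1}L^k$.

The \emph{size} of $e$ is the number of nodes in its syntax tree. Its
number of \emph{threads} $\thr(e)$ is $0$ for $\emptyset$ and
$\varepsilon$ and $1$ for the other atoms. It is the sum over the
operands for $\parallel$, and their maximum for the other operations.
The width of $\Lang(e)$, that is, the largest width of its elements,
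is at most $\thr(e)$.

\section{Quantitative Kleene theorem}\label{s:main}

\begin{thm}[Quantitative Kleene theorem]\label{t:main}
  Let $d\ge1$, $n\ge2d$ and $h=n/d$.
  \begin{enumerate}
  \item If $e$ has size at most $n$ and $\Lang(e)$ has width at most
    $d$, then $\Lang(e)$ is recognised by an HDA with $h^{O(d)}$
    cells. The implied constant is absolute.
  \item If moreover $\thr(e)\le d$ and $\Sigma$ is finite, then
    \[
      h^d\cdot2^{O(d(\log h)^{3/4})}
    \]
    cells suffice, with a constant depending only on $|\Sigma|$. For
    fixed $d$ and $\Sigma$, the number of cells can be taken to be
    $O(n^d(\log n)^{c})$ for a constant $c$.
  \item Over two letters, some expression of size at most $n$ with $d$
    threads requires at least $\max\{(h/4)^d,h^{d/5}\}$ cells.
  \end{enumerate}
  The HDAs in (1) and (2) can be computed in time $2^{O(n)}$.
\end{thm}

In Section~\ref{s:views} we define a large HDA $\View(e)$. Call a set
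of its cells \emph{sufficient} if every element of $\Lang(e)$ is
subsumed by the ipomset of an accepting path within that set. The
theorem rests on three propositions.

\begin{prop}\label{p:sound}
  $\Lang(\View(e))\subseteq\Lang(e)$.
\end{prop}

\begin{prop}\label{p:count}
  Under the hypotheses of Theorem~\ref{t:main}(1) or~(2), $\View(e)$
  has a sufficient set of cells of dimension at most $d$ whose size
  obeys the respective bound. It can be computed in time $2^{O(n)}$.
\end{prop}

This is the main part of the proof. It is prepared in
Sections~\ref{s:views} to~\ref{s:heavy} and completed in
Section~\ref{s:count}.

\begin{prop}\label{p:lower}
  The parallel composition of $d$ copies of the word $a^r$ requires at
  least $r^d$ cells. The expression
  $[a]\parallel[b]\parallel[a]\parallel\dotsb$ with $d$ atoms requires
  at least $2^{d/2}$ cells.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{t:main}]
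  Close the set from Proposition~\ref{p:count} under faces. This
  multiplies its size by at most $3^d$ and yields a sub-HDA $X$ of
  $\View(e)$. Proposition~\ref{p:sound} gives
  $\Lang(X)\subseteq\Lang(e)$. The converse holds because languages of
  HDAs are down-closed~\cite[Section~8]{FJSZ}.

  For (3), put $r=\lfloor h/2\rfloor\ge h/4$ in
  Proposition~\ref{p:lower}. Both expressions have size at most $n$.
  If $h\ge2^{5/2}$, then $h/4\ge h^{1/5}$, and otherwise
  $2^{1/2}\ge h^{1/5}$.
\end{proof}

Two complements are proved in Section~\ref{s:lower}. The first shows
that the alphabet has to be fixed in~(2), in contrast to the bound
of~\cite{HSW} for expressions without interfaces.

\begin{prop}\label{p:alphabet}
  There are $c>0$ and expressions with one thread and arbitrarily
  large size $n$, over growing alphabets, that require at least
  $n^{1+c}$ cells.
\end{prop}

The second transfers the known bounds for ordinary automata to the
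other direction of the Kleene theorem.

\begin{prop}\label{p:back}
  The language of an HDA with $m$ cells has an expression of size
  $2^{O(m)}$. Over two letters, size $2^{\Omega(m)}$ is necessary for
  infinitely many $m$.
\end{prop}

\begin{cor}
  Both translations between rational expressions and HDAs take size
  $n$ to size $2^{O(n)}$, and neither bound can be improved to
  $2^{o(n)}$.
\end{cor}

\begin{proof}
  An expression of size $n$ has at most $(n+1)/2$ threads. Apply
  Theorem~\ref{t:main} with size bound $n+1$ and
  $d=\lfloor(n+1)/2\rfloor$, and Proposition~\ref{p:back}.
\end{proof}

\section{Runs and cuts}\label{s:runs}

Until the end of Section~\ref{s:count}, $e$ is as in
Theorem~\ref{t:main}(1). A subexpression without letters denotes
$\emptyset$ or $\{\varepsilon\}$, so we may assume that every operand
of $\parallel$ contains a letter. We also replace $[a]$ by
$[a\,\ib]*[\ib\,a]$. The syntax tree then has at most $3n$ nodes, and
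the number of threads has not increased. For a node $u$, let
$\word(u)$ be the word of letters at the leaves below $u$. Subwords
need not be contiguous.

\subsection*{The token machine}

We adapt the usual translation of series-rational expressions into
Petri nets, see for instance~\cite{BPS}, by letting tokens carry
words. Each node $u$ has \emph{places} $\pin u$, $\pmid u$ and
$\pout u$. The \emph{moves} are
\[
  \begin{array}{l@{\qquad}l}
    u=v\cup w: & \pin u\to\pin z,\quad \pout z\to\pout u\quad(z\in\{v,w\}),\\[2pt]
    u=v*w: & \pin u\to\pin v,\quad \pout v\to\pmid u\to\pin w,\quad \pout w\to\pout u,\\[2pt]
    u=v^+: & \pin u\to\pin v,\quad \pout v\to\pmid u\to\pin v,\quad \pout v\to\pout u,\\[2pt]
    u=v\parallel w: & \pin u\to\{\pin v,\pin w\},\quad \{\pout v,\pout w\}\to\pout u,\\[2pt]
    u\text{ an atom }P\ne\emptyset: & \pin u\to\pout u.
  \end{array}
\]
In the first three lines the word is carried along unchanged. In the
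fourth it is split into a prefix for $v$ and a suffix for $w$, and the
two exit words are concatenated. The move at an atom $P$ requires the
word $S_P$ and produces $T_P$.

A \emph{state} is a set of places at pairwise incomparable nodes, its
\emph{marking}, with a word on each. The concatenation of these words
from left to right is its \emph{list}. Moves at $[a\,\ib]$ and
$[\ib\,a]$ are called \emph{operations}. Each performs a step on the
list, and all other moves preserve the list. A \emph{run} is a
sequence of moves from a state with marking $\{\pin e\}$ to one with
marking $\{\pout e\}$. We call such states \emph{initial} and
\emph{final}. The steps of a run $\rho$ define an ipomset $\ev(\rho)$.

By induction on $u$, every word that a run puts on a place of $u$ is a
subword of $\word(u)$. We keep only states with this property. There
are $2^{O(n)}$ of them.

\begin{lem}\label{l:machine}
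  $\Lang(e)=\{\ev(\rho)\mid\rho\text{ is a run}\}\down$.
\end{lem}

\begin{proof}
  We use induction on $e$. Atoms and unions are immediate. For $*$ and
  ${}^+$, runs are concatenations of runs of the operands, and gluing
  is monotone. A run of $v\parallel w$ interleaves runs $\rho_1$ of
  $v$ and $\rho_2$ of $w$, and its ipomset is subsumed by
  $\ev(\rho_1)\parallel\ev(\rho_2)$.

  Conversely, let $P\subsu\ev(\rho_1)\parallel\ev(\rho_2)$ have
  intervals $[b(x),f(x)]$, and identify events along the subsumption.
  Stamp each move of $\rho_i$ with the least $b(y)$ such that $y$ is
  started by this or a later move of $\rho_i$, or with $\infty$ if
  there is no such $y$. Stamps do not decrease along $\rho_i$, so the
  two runs can be interleaved into a run $\rho$ in order of stamps.

  Suppose $\rho$ terminates $x$ before it starts $y$. The stamp of the
  terminating move is at most $b(y)$. It therefore equals $b(y')$ for
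  some $y'$ started later in the same $\rho_i$. Then $x<_Py'$, so
  $f(x)<b(y')\le b(y)$ and $x<_Py$. Both $P$ and $\ev(\rho)$ inherit
  their event order from the parallel composition. Hence
  $P\subsu\ev(\rho)$.
\end{proof}

In particular, every list on a run has length at most $d$.

\subsection*{The lattice of cuts}

Fix a run $\rho$. An \emph{instance} of a node $u$ is one traversal
from $\pin u$ to $\pout u$ in $\rho$. Instances form a tree. An
instance of $\parallel$ is \emph{parallel} and has two children. Every
other inner instance is \emph{sequential} and has children
$v_1,\dotsc,v_r$ in temporal order. A \emph{token} is an occurrence of
a place in $\rho$. It belongs to an instance and carries a list of
events of $\ev(\rho)$. We identify operations with their leaf
instances.

The \emph{cuts} of an instance $v$ are sets of tokens. For leaves,
sequential instances and parallel instances they form the posets
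\begin{align*}
  \Cut(v)&=\pin v\oplus\pout v,\\
  \Cut(v)&=\pin v\oplus\Cut(v_1)\oplus\pmid_1v\oplus\dotsb\oplus\Cut(v_r)\oplus\pout v,\\
  \Cut(v)&=\pin v\oplus\bigl(\Cut(v_1)\times\Cut(v_2)\bigr)\oplus\pout v.
\end{align*}
Here $\oplus$ is the ordinal sum, a token stands for a singleton cut,
and a pair of cuts stands for their union. By a cut we mean a cut of
the root. It determines a state. A cut \emph{meets} $v$ if it contains
a token of $v$ or of a descendant of $v$. It has \emph{passed} the
operations performed on a chain leading to it from the least cut.
Induction on the three formulas gives the following facts.
\begin{itemize}
\item[(C1)] Cuts form a lattice. Its covering pairs are moves, its
  maximal chains are runs, and $\rho$ is one of them.
\item[(C2)] As multisets of tokens, $C+D=(C\wedge D)+(C\vee D)$. The
  cut $C\wedge D$ has passed exactly the operations that both $C$ and
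  $D$ have passed.
\item[(C3)] If $C$ and $D$ meet $v$, then replacing the part of $C$
  within $v$ by that of $D$ gives a cut between $C\wedge D$ and
  $C\vee D$.
\end{itemize}
Moves preserve the relative order of the events they keep. By (C2),
events common to the lists of $C$ and $D$ occur in that of
$C\wedge D$, so they are ordered in the same way in $C$ and $D$.

\subsection*{Lazy cuts}

Let $o_1,\dotsc,o_N$ be the operations of $\rho$ in order. The
\emph{lazy cut} $C_l$ is the least cut that has passed
$o_1,\dotsc,o_l$. Then $C_0\le\dotsb\le C_N$. Since $C_l$ lies below
the cut that $\rho$ reaches with $o_l$, it has passed no other
operation. Let $F_l$ be the set of operations whose exit tokens belong
to $C_l$.

\begin{lem}\label{l:lazy}
  The nodes of the operations in $F_l$ determine the marking of $C_l$.
  Moreover, $|F_l|\le d$, and
  $F_{l'}\subseteq F_l\cup\{o_{l+1},\dotsc,o_{l'}\}$ for $l\le l'$.
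\end{lem}

\begin{proof}
  Put $O=\{o_1,\dotsc,o_l\}$. The least cut of $v$ that has passed the
  elements of $O$ within $v$ is $\pin v$ if there are none. Otherwise
  it is $\pout v$ for a leaf, the least such cut of the last child
  containing an element of $O$ for sequential $v$, and the union of
  the least such cuts of the children for parallel $v$. So for
  $l\ge1$, $C_l$ consists of the exits of $F_l$ and the entries of
  those children of parallel ancestors of $F_l$ that contain no
  element of $F_l$. This proves the first claim.

  Further, $o\in O$ lies in $F_l$ if and only if no sequential
  ancestor of $o$ has a later child containing an element of $O$. This
  gives the inclusion. Finally, move the tokens of the terminating
  operations in $F_l$ back to their entries. The result is a cut with
  at least $|F_l|$ events, and it lies on a run by (C1).
\end{proof}

\section{Views}\label{s:views}

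\subsection*{The automaton of views}

An \emph{annotated state} is a state in which each letter of the list
is \emph{waiting}, \emph{active} or \emph{done}. Its conclist consists
of the active letters. A \emph{hidden transition} is a move of the
machine in which a newly created letter is waiting, only a done letter
may be removed, and all other annotations are kept. A \emph{visible
  transition} makes a waiting letter active or an active letter done,
and so performs a step on the conclist.

For $|U|\le d$, a cell in $\View(e)[U]$ is a function $\varphi$ that
assigns to each pair of disjoint sets $A,B\subseteq U$ an annotated
state with conclist $U\setminus(A\cup B)$. For each
$x\in U\setminus(A\cup B)$ we require sequences of transitions
\begin{equation}\label{e:view}
  \varphi(A\cup\{x\},B)\Longrightarrow\varphi(A,B)
  \Longrightarrow\varphi(A,B\cup\{x\}),
\end{equation}
each with exactly one visible transition, which starts $x$ in the
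first sequence and terminates it in the second. Faces are given by
$\delta_{A,B}(\varphi)(C,D)=\varphi(A\cup C,B\cup D)$. The cell
$\varphi$ is a start cell if hidden transitions lead to
$\varphi(\emptyset,\emptyset)$ from an initial state with all letters
active. It is an accept cell if they lead from
$\varphi(\emptyset,\emptyset)$ to a final state with all letters
active.

\begin{proof}[Proof of Proposition~\ref{p:sound}]
  Take an accepting path with ipomset $P$ and evaluate its cells at
  $(\emptyset,\emptyset)$. By \eqref{e:view} we obtain a sequence of
  transitions from an initial to a final state, both with all letters
  active, whose visible transitions perform the steps of the path. Its
  hidden transitions form a run $\rho$. Every event of $\rho$ is
  active during exactly one period, which lies within its lifetime in
  $\rho$. The interfaces agree, and simultaneously active events are
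  ordered as in the list. Thus $P\subsu\ev(\rho)$, and
  Lemma~\ref{l:machine} applies.
\end{proof}

\subsection*{Selections}

Fix a run $\rho$ with operations $o_1,\dotsc,o_N$. Let $S_l$ consist
of the source events and those started by $o_1,\dotsc,o_l$. Let $T_l$
be the set of events terminated by these operations, and
$U_l=S_l\setminus T_l$ the list after them.

A \emph{snapshot} $g$ consists of sets of events $T_g\subseteq S_g$
and a state whose letters are named by the events in
$S_g\setminus T_g$. We write $g\le g'$ if $S_g\subseteq S_{g'}$,
$T_g\subseteq T_{g'}$, and some sequence of moves leads from $g$ to
$g'$ that respects names, starts exactly $S_{g'}\setminus S_g$ and
terminates exactly $T_{g'}\setminus T_g$. This is a preorder. Cuts
give snapshots in an order-preserving way.

A \emph{selection} for $\rho$ is a family of snapshots $g(i,j)$, for
$0\le i\le j\le N$, between the least and the greatest cut, such that
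\begin{itemize}
\item $g(i,j)\le g(i',j')$ whenever $i\le i'$ and $j\le j'$;
\item $g(l,l)$ has the sets $S_l$, $T_l$ and the list $U_l$.
\end{itemize}

A \emph{face at time $l$} is a pair
$c=(S,T)=(S_l\setminus A,T_l\cup B)$ with $A,B\subseteq U_l$ disjoint.
Put
\[
  i(c)=\min\{i\mid S\subseteq S_i\},\qquad
  j(c)=\max\{j\le N\mid T_j\subseteq T\},\qquad
  g(c)=g(i(c),j(c)).
\]
These depend on $c$ only, and $i(c)\le l\le j(c)$. A snapshot $g$
\emph{covers} $c$ if $S\subseteq S_g$ and $T_g\subseteq T$. In this
case $g|c$ is the state of $g$ in which events outside $S$ are
waiting, those in $T$ are done and the others are active. As $g(c)$
lies between $g(i(c),i(c))$ and $g(j(c),j(c))$, it covers $c$. It
orders $S\setminus T$ as $U_{i(c)}$ does, and hence as $U_l$ does. The
\emph{view at time $l$} is
\[
  \varphi_l(A,B)=g(c)|c,\qquad\text{where }c=(S_l\setminus A,T_l\cup B).
\]

\begin{lem}\label{l:views}
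  The views $\varphi_0,\dotsc,\varphi_N$ form an accepting path of
  $\View(e)$ with ipomset $\ev(\rho)$. Every face $c$ satisfies
  $j(c)-i(c)\le2d$.
\end{lem}

\begin{proof}
  If $g\le g'$ both cover $c=(S,T)$, then hidden transitions lead from
  $g|c$ to $g'|c$. Indeed, the events created on the way lie outside
  $S_g\supseteq S$, and the events removed lie in
  $T_{g'}\subseteq T\subseteq S_g$, so they are done in $g|c$.

  Let the face $c'$ arise from $c$ by starting or terminating one
  event. Then $i(c)\le i(c')$ and $j(c)\le j(c')$, so $g=g(c)$ and
  $g'=g(c')$ satisfy $g\le g'$. If the event is started, then $g'$
  also covers $c$, and we go from $g|c$ through $g'|c$ to $g'|c'$. If
  it is terminated, then $g$ also covers $c'$, and we go through
  $g|c'$. This proves \eqref{e:view}.

  Since $g(c)|c$ does not depend on $l$, the view $\varphi_{l-1}$ is
  the appropriate lower face of $\varphi_l$ if $o_l$ starts an event,
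  and $\varphi_l$ is the appropriate upper face of $\varphi_{l-1}$
  otherwise. The least cut covers $(S_0,T_0)$ and the greatest covers
  $(S_N,T_N)$, so the path is accepting.

  Finally, $T_{j(c)}\subseteq T\subseteq S\subseteq S_{i(c)}$. Hence
  events started between times $i(c)$ and $j(c)$ belong to $U_{j(c)}$,
  and events terminated between them belong to $U_{i(c)}$.
\end{proof}

By Lemma~\ref{l:machine}, we obtain a sufficient set by choosing one
selection for each run and collecting all views.

\section{Midpoints}\label{s:mid}

Put $\beta(L)=L\log(2+n/L)$. This function is increasing, and there
are $2^{O(\beta(L))}$ bit strings of length $O(n+L)$ with $O(L)$ ones.
From $\beta(L/2^s)\le2^{-s}(\beta(L)+sL)$ we get
\begin{equation}\label{e:sum}
  \beta(1)+\beta(2)+\beta(4)+\dotsb+\beta(2^\kappa)=O(\beta(2^\kappa)).
\end{equation}

\begin{lem}\label{l:edit}
  Let $W'$ be a subword of $\word(z)$ that arises from a word $W$ by
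  at most $L$ steps. Given $W$ and $z$, it is determined by a bit
  string of length $|W|+2|\word(z)|$ with at most $2L$ ones.
\end{lem}

\begin{proof}
  Mark the deleted positions in $W$, the inserted positions in $W'$,
  and an occurrence of the inserted letters as a subword of
  $\word(z)$.
\end{proof}

\begin{prop}\label{p:mid}
  For all states $p,r$ and $1\le L\le2n$ there is a set $\Mid(p,r,L)$
  of $2^{O(\beta(L))}$ states, computable in time $2^{O(n)}$, with the
  following property. Suppose a run performs the step sequence
  $\sigma$ from $p$ to $q$ and then $\tau$ from $q$ to $r$, with
  $|\sigma\tau|\le L$. Then for some $q'\in\Mid(p,r,L)$ the machine
  can perform $\sigma$ from $p$ to $q'$ and $\tau$ from $q'$ to $r$.
\end{prop}

\begin{proof}
  We put $p$ into $\Mid(p,r,L)$, which deals with empty $\sigma\tau$.
  Otherwise we modify the run so that the new middle state can be
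  decoded from $p$, $r$ and a bit string of length $O(n+L)$ with
  $O(L)$ ones. The remaining elements of $\Mid(p,r,L)$ are the states
  decoded from such strings.

  \emph{Classifying instances.} Let $D_p\le D_q\le D_r$ be the cuts of
  the run at the three states. Call an instance \emph{open} if $D_q$
  meets it. Distinct open instances belong to distinct nodes, and we
  identify them with these nodes. An open instance is
  \begin{itemize}
  \item \emph{old} if $D_p$ meets it, \emph{lasting} if $D_r$ meets
    it, and \emph{transient} if neither does;
  \item \emph{busy} if it contains one of the operations between $D_p$
    and $D_r$;
  \item \emph{idle} if it is not busy but its parent is.
  \end{itemize}
  Its \emph{type} records whether it is old and whether it is lasting.
  Old, lasting and busy instances are each closed under ancestors. Two
  open children of a parallel instance have the same type. For open
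  $v$, let $\In(v)$ and $\Out(v)$ be its entry and exit lists, and
  $\cur(v)$ the factor of the list of $D_q$ carried within $v$.

  For each operation between $D_p$ and $D_r$, \emph{mark} the lowest
  open instance containing it. Also mark each busy instance that has
  two busy children, or a busy child of a different type. Finally mark
  the idle children of all these instances. A family of disjoint busy
  instances has at most $L$ members. This applies to the minimal busy
  instances, and to the maximal busy instances that are not old, or
  not lasting. Hence $O(L)$ instances are marked.

  An unmarked busy instance has exactly one busy child, which has the
  same type and contains all its operations between $D_p$ and $D_r$.
  So the busy instances split into descending \emph{chains}
  $u_1,\dotsc,u_m,v$, with $m\ge0$, of constant type and with only $v$
  marked. If $u_s$ is parallel, its other child is idle and has the
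  type of the chain. We call it a \emph{side branch}. Every token of
  $D_q$ belongs to a marked busy instance itself, or lies within a
  marked idle instance or a side branch.

  \emph{Idle instances.} Between $D_p$ and $D_r$, the moves inside an
  idle instance $w$ preserve its list, and they commute with the moves
  elsewhere while $w$ is in progress. If $w$ is old, postpone its
  moves between $D_p$ and $D_q$ until just after $D_q$. Its part of
  the middle state then equals that of $p$. If $w$ is lasting but not
  old, advance its moves in the same way, so that this part equals
  that of $r$. If $w$ is transient and marked, postpone all its moves
  before $D_q$, so that this part is $\pin w$ with the word $\cur(w)$.
  None of this changes $\sigma$ or $\tau$.

  \emph{Transient chains.} It remains to treat the side branches of a
  transient chain $u_1,\dotsc,u_m,v$ with $m\ge1$. They may be too
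  numerous for us to record their lists, so we replace these lists by
  canonical ones. The whole of $u_1$ takes place between $D_p$ and
  $D_r$, and it has no operation outside $v$. Writing
  $\cur(u_1)=\xi\cur(v)\,\eta$, we therefore have
  \[
    \In(u_1)=\xi\In(v)\,\eta,\qquad\Out(u_1)=\xi\Out(v)\,\eta.
  \]
  If $u_s$ is a gluing node, call its operand outside the chain a
  \emph{guard}. It is \emph{early} if it is the first operand and
  \emph{late} otherwise. A node $z$ \emph{transmits} a word if the
  machine can carry that word from $\pin z$ to $\pout z$ without
  operations.

  An \emph{allocation} factorises $\xi$ over the left side branches
  and $\eta$ over the right ones, in order. Let $\xi_s$ and $\eta_s$
  be the parts given to side branches below $u_s$. The allocation is
  \emph{valid} if every side branch transmits its word, every early
  guard of a node $u_s$ transmits $\xi_s\In(v)\,\eta_s$, and every
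  late guard of a node $u_s$ transmits $\xi_s\Out(v)\,\eta_s$. The run
  itself provides a valid allocation. Take the lexicographically first
  valid one. It depends only on the chain, on $\xi$ and $\eta$, on
  $\In(v)$ if there is an early guard, and on $\Out(v)$ if there is a
  late one.

  Now delete the moves of $u_1$ outside $v$. In place of the first of
  them, descend from $\pin u_1$ to $\pin v$, passing the early guards
  and leaving the allocated words at the entries of the side branches.
  In place of the last, ascend from $\pout v$ to $\pout u_1$,
  completing the side branches and passing the late guards. Each
  Kleene plus on the chain is iterated once. Validity makes these
  moves possible. The list within $u_1$ is still that within $v$ with
  $\xi$ and $\eta$ attached, so $\sigma$ and $\tau$ are unchanged.
  Different chains and idle instances involve disjoint sets of moves,
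  so all modifications can be made together. Let $q'$ be the resulting
  middle state.

  \emph{Encoding.} Given $p$ and $r$, the state $q'$ is determined by
  the following data.
  \begin{enumerate}
  \item The marked nodes, with their types, whether they are busy, and
    which of their own places, if any, is occupied in $D_q$. This
    determines the chains, side branches and guards.
  \item The list of $q$.
  \item The positions in this list of the factors $\cur(v)$, for $v$
    marked or first in a chain.
  \item The word $\In(v)$ for the end $v$ of each transient chain with
    an early guard, and $\Out(v)$ for each with a late guard.
  \end{enumerate}
  Item (1) is a string of the required kind. So is item (2), by
  Lemma~\ref{l:edit} applied to the list of $p$ and $z=e$. In
  depth-first order, the endpoints in (3) form a non-decreasing
  sequence of $O(L)$ numbers bounded by $d$. We write its differences
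  in unary, separated by ones.

  For (4), let $\mathcal V$ be the set of ends of transient chains
  with an early guard, and let $z_v$ be the first such guard for
  $v\in\mathcal V$. Then $\In(v)$ is a subword of $\word(z_v)$. The
  $z_v$ are distinct non-open children of open nodes. Their subtrees
  are thus disjoint, and $\sum_v|\word(z_v)|\le3n$.

  We encode the words $\In(v)$ from the bottom up. Let $W_v$ arise
  from $\cur(v)$ by replacing $\cur(v')$ with $\In(v')$ for each
  maximal proper descendant $v'\in\mathcal V$ of $v$. This word is
  known by the time we reach $v$. It is the list of a cut of $v$, and
  arises from $\In(v)$ by the operations that this cut has passed.
  Their number $L_v$ counts only operations in $v$ outside all the
  $v'$. As $v$ is transient, $\sum_vL_v\le L$. Also
  $|W_v|\le|\word(z_v)|+L_v$. The strings given by Lemma~\ref{l:edit}
  therefore have total length $O(n+L)$ and at most $2L$ ones. The
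  words $\Out(v)$ are encoded symmetrically.

  Decoding examines $2^{O(n)}$ allocations and tests them by
  reachability in the machine, so it takes time $2^{O(n)}$.
\end{proof}

\section{Heavy cuts}\label{s:heavy}

\subsection*{Ranks}

Repeatedly choose a lowest node of the syntax tree whose remaining
subtree has more than $3h$ nodes, give it \emph{rank} $0$, and detach
that subtree. At most $d$ nodes receive rank $0$, and deleting them
leaves components of at most $3h$ nodes. In each component give rank
$1$ to a centroid, that is, a node whose deletion leaves components of
at most half the size. Give rank $2$ to centroids of these components,
and so on. All ranks are at most $K=\lfloor\log3h\rfloor+1$, and
\begin{itemize}
\item[(R)] for $s\ge1$, a connected set of nodes of rank at least $s$
  contains at most one node of rank~$s$.
\end{itemize}

Fix a run. A token has the rank of its node. Give the tokens distinct
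powers of two as weights, with tokens of smaller rank heavier. For
cuts $C\le C'$, let $\hv(C,C')$ be the unique cut of greatest total
weight in the interval $[C,C']$. The next lemma is an instance of
Topkis' monotonicity argument~\cite{Topkis}.

\begin{lem}\label{l:mono}
  The function $\hv$ is monotone in both arguments.
\end{lem}

\begin{proof}
  Let $C_1\le C_2$, $C_1'\le C_2'$ and $D_i=\hv(C_i,C_i')$. Then
  $D_1\wedge D_2\in[C_1,C_1']$ and $D_1\vee D_2\in[C_2,C_2']$. By
  (C2), these two cuts together weigh as much as $D_1$ and $D_2$. So
  both are heaviest in their intervals, and $D_1=D_1\wedge D_2$.
\end{proof}

\subsection*{Describing heavy cuts}

If $\thr(e)\le d$, then every cut has at most $d$ tokens, because each
operand of $\parallel$ has at least one thread.

\begin{prop}\label{p:heavy}
  Suppose $\thr(e)\le d$ and $C\le E\le C'$. Given the marking of $E$,
  the marking of $D=\hv(C,C')$ can be decoded from $O(d\log K)$ bits.
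  The decoding does not depend on the run.
\end{prop}

\begin{proof}
  For $t\in D$, let $v(t)$ be the largest instance within which $t$ is
  the heaviest token of $D$. It is the root, or a child of a parallel
  instance whose other child contains a heavier token of $D$. No cut
  in $[C,C']$ has a token within $v(t)$ heavier than $t$. Otherwise
  (C3) would give a cut in $[C,C']$ heavier than $D$, since weights
  are distinct powers of two.

  Go from $D$ down to $D\wedge E$ and then up to $E$ by single moves.
  Follow the token $t$, choosing either branch when it splits. Each
  move keeps it at its node or takes it to an adjacent node. Stop when
  it is on a place of $v(t)$ itself, or when $E$ is reached. Until
  then it stays within $v(t)$, so its rank is never below that of $t$.
  By (R), one of the following holds:
  \begin{enumerate}
  \item $t$ has rank $0$;
  \item the node of $t$ is determined by its rank and by a place of
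    $E$;
  \item the node of $t$ is determined by its rank and by the node of
    $v(t)$.
  \end{enumerate}

  The nodes of kind (1) are given by $d$ bits. Those of kind (2) are
  given by a set of at most $d$ pairs, each consisting of a place of
  $E$ and a positive rank. There are at most $dK$ such pairs, so this
  takes $O(d\log K)$ bits.

  For kind (3), the decoder visits the root, and the children of all
  parallel nodes that are proper ancestors of nodes decoded so far. It
  visits each of them once, in a fixed order of discovery. At each it
  reads either a rank, from which it decodes a further node by (R), or
  a symbol for ``none''. The tokens of $D$ have at most $d-1$ parallel
  proper ancestors, so at most $2d-1$ symbols are read. The map
  $t\mapsto v(t)$ is injective, and induction in order of decreasing
  weight shows that every $v(t)$ is visited and every node is decoded.
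  Another $O(d)$ bits specify the places at the decoded nodes.
\end{proof}

\section{Counting cells}\label{s:count}

\subsection*{The selection}

Fix a block length $\lambda=2^\kappa\le4d$ and a run $\rho$. Extend
$C_l$, $S_l$, $T_l$, $U_l$ and $F_l$ constantly beyond $l=N$. Choose a
maximal chain through the lazy cuts. It is a run with the same steps
as $\rho$. Put $g_t=C_t$ when $\lambda$ divides $t$.

For $s=\kappa-1,\dotsc,0$ in turn and each odd multiple $t$ of $2^s$,
apply Proposition~\ref{p:mid} to the segment of the current run from
$g_{t-2^s}$ to $g_{t+2^s}$, divided at time $t$. Replace the segment
accordingly and let $g_t$ be its new middle snapshot. The steps are
unchanged, so events keep their names. We obtain
$g_0\le g_1\le\dotsb$, where $g_t$ has the sets $S_t$, $T_t$ and the
list $U_t$, and where the underlying states satisfy
\begin{equation}\label{e:mid}
  g_t\in\Mid(g_{t-2^s},g_{t+2^s},2^{s+1}).
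\end{equation}

Call $[i,j]\subseteq[0,N]$ \emph{long} if it contains a multiple of
$\lambda$, and \emph{short} otherwise. For a long interval with first
and last multiples $\bar\imath$ and $\bar\jmath$, put
\[
  g(i,j)=\hv(C_{\bar\imath},C_{\bar\jmath}),
\]
computed in the lattice of cuts of $\rho$. For a short interval put
$g(i,j)=g_t$, where $t$ is the unique element of $[i,j]$ divisible by
the largest power of two.

\begin{lem}
  The family $g(i,j)$ is a selection for $\rho$.
\end{lem}

\begin{proof}
  We have $g(l,l)=g_l$ and $g_i\le g(i,j)\le g_j$. Let $i\le i'$ and
  $j\le j'$. If $[i,j]$ and $[i',j']$ are both long, use
  Lemma~\ref{l:mono}. If both are short and select $t$ and $t'$, then
  $t>t'$ would put both numbers into both intervals, contradicting
  uniqueness. If only $[i,j]$ is long, then $\bar\jmath<i'$ and
  $g(i,j)\le g_{\bar\jmath}\le g_{i'}\le g(i',j')$. The remaining case
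  is symmetric.
\end{proof}

\subsection*{Describing a view}

Fix $l\le N$. For $0\le s\le\kappa$ put $a_s=2^s\lfloor l/2^s\rfloor$
and $b_s=a_s+2^s$, and write $a=a_\kappa$, $b=b_\kappa$. Let $\Theta$
consist of those $t\in[0,N]$ that are multiples of $\lambda$ with
$|t-l|\le2d$, or are among the $a_s,b_s$ with $s<\kappa$.

Let $c$ be a face at time $l$. By Lemma~\ref{l:views}, all multiples
of $\lambda$ in $[i(c),j(c)]$ lie in $\Theta$. If this interval is
short, the selected time is its only multiple of some $2^s$ with
$s<\kappa$, and so equals $a_s$ or $b_s$. Thus the snapshot used for
$c$ is specified by $\Theta\cap[i(c),j(c)]$. For
$c=(S_l\setminus A,T_l\cup B)$,
\[
  t\in[i(c),j(c)]\iff
  \begin{cases}
    S_l\setminus S_t\subseteq A&\text{if }t\le l,\\
    T_t\setminus T_l\subseteq B&\text{if }l<t\le N.
  \end{cases}
\]
The \emph{threshold} of $t$ records whether the set
$S_l\setminus S_t$ or $T_t\setminus T_l$, respectively, is contained
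in $U_l$, and if so, its positions in $U_l$.

The \emph{link} of a snapshot $g$ records three sets of positions:
those of the events in $T_l$ in the list of $g$, those of the events
outside $S_l$ in this list, and those of the events missing from $g$
in $U_l$. Every $g_t$ and every cut orders the events it shares with
$U_l$ as $U_l$ does. So the state and the link of $g(c)$, together
with $A$ and $B$, determine $g(c)|c$.

Consequently $\varphi_l$ is determined by
\begin{itemize}
\item $|U_l|$, $l\bmod\lambda$, and one bit for each candidate element
  of $\Theta$, saying whether it lies in $[0,N]$;
\item the thresholds of the times in $\Theta$;
\item the states and links of the snapshots $g_{a_s}$, $g_{b_s}$ for
  $s<\kappa$, and of the heavy cuts used for long intervals.
\end{itemize}
Every threshold and every link costs $O(d)$ bits. For the times within
the block of $l$ we need a better bound.

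\begin{lem}\label{l:inner}
  Given the states of $C_a$ and $C_b$, the thresholds, states and
  links for all $a_s$ and $b_s$ with $s<\kappa$ cost
  $O(\beta(\lambda))$ bits in total.
\end{lem}

\begin{proof}
  One of $a_s,b_s$ lies in $\{a_{s+1},b_{s+1}\}$ and the other is the
  midpoint of this pair. By \eqref{e:mid}, the new state costs
  $O(\beta(2^{s+1}))$ bits. Both times are within $2^s$ of $l$, so
  their thresholds and links consist of sets of at most $2^s$
  positions out of at most $d$. These cost $O(\beta(2^s))$ bits. Now
  use \eqref{e:sum}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:count}]
  We bound the description length of a view, uniformly in $\rho$ and
  $l$.

  For Theorem~\ref{t:main}(1), take $2d<\lambda\le4d$. The interval of
  a face contains at most one multiple of $\lambda$, namely $a$ or
  $b$. So the only heavy cuts used are $C_a$ and $C_b$. By
  Lemma~\ref{l:lazy}, the marking of each is given by at most $d$
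  leaves of $e$. Its list is a subword of $\word(e)$ of length at most
  $d$, and it is factorised over at most $3n$ tokens. All this costs
  $O(\beta(d))$ bits. With Lemma~\ref{l:inner}, a view costs
  $O(\beta(d))=O(d\log h)$ bits, independently of $\Sigma$.

  For Theorem~\ref{t:main}(2), put $\ell=\log h\ge1$ and
  $k=\lceil\ell^{1/4}\rceil$, and let $\lambda$ be the largest power
  of two not exceeding $\max\{1,d/k\}$. Then $d/\lambda\le2k$. So
  $\Theta$ contains $O(k)$ multiples of $\lambda$, and $O(k^2)$ heavy
  cuts are used. Once the marking of a cut is known, its list and the
  factorisation of this list cost $O(d)$ bits, because $\Sigma$ is
  fixed and there are at most $d$ tokens.

  By Lemma~\ref{l:lazy}, there are at most
  $\sum_{m\le d}\binom{3n}m\le(9h)^d$ possibilities for the marking of
  $C_a$. This costs $d\ell+O(d)$ bits. If $\lambda>1$, the same lemma
  describes the marking of $C_b$ by a subset of $F_a$ and at most
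  $\lambda$ further leaves. Together with the data of
  Lemma~\ref{l:inner}, this costs $O(d+\beta(d/k))$ bits. If
  $\lambda=1$, then $a=l$, and neither $C_b$ nor these data are
  needed.

  A long interval around $l$ contains $a$ or $b$, and it contains $a$
  if $\lambda=1$. Proposition~\ref{p:heavy}, with $E=C_a$ or $E=C_b$,
  thus describes each heavy cut by $O(d\log K)$ bits. The total is
  \begin{align*}
    d\ell+O\bigl(k^2d\log K+\beta(d/k)\bigr)
    &=d\ell+O\Bigl(d\,\ell^{1/2}\log(\ell+3)+\frac dk\log(2+hk)\Bigr)\\
    &=d\ell+O(d\,\ell^{3/4}).
  \end{align*}
  For fixed $d$, take $\lambda=1$. Then $O(d^2)$ heavy cuts are used,
  and the total is $d\log n+O(d^3\log K)$.

  In each case, enumerate all descriptions, decode them, and keep the
  results that are cells of $\View(e)$. The set obtained contains all
  views, so it is sufficient. Condition \eqref{e:view} and the start
  and accept conditions are reachability questions among $2^{O(n)}$
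  annotated states. The computation therefore takes time $2^{O(n)}$.
\end{proof}

\section{Lower bounds}\label{s:lower}

\subsection*{Words in parallel}

If $P\in\Lang(X)$, then there is a map of HDAs from the track object
of $P$ to $X$~\cite[Section~8]{FJSZ}. Every step sequence with ipomset
$P$ traces an accepting path in the track object, and hence in $X$.
This permits a fooling set argument in the style of~\cite{Birget}.

\begin{proof}[Proof of Proposition~\ref{p:lower}]
  Let $X$ recognise $a^r\parallel\dotsb\parallel a^r$. To \emph{renew}
  position $t$ of a conclist is to terminate its $t$-th event and
  start a new $a$ in the same position. For $s\in\{1,\dotsc,r\}^d$,
  let $\sigma_s$ start $d$ events and then renew each position $t$
  exactly $s_t-1$ times. Let $\tau_s$ renew each position $t$ exactly
  $r-s_t$ times and then terminate all events. The ipomset of
  $\sigma_s\tau_s$ is in the language. Choose an accepting path with
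  these steps, and let $x_s$ be its cell after $\sigma_s$.

  If $x_s=x_{s'}$, then the ipomset of $\sigma_s\tau_{s'}$ is subsumed
  by $a^r\parallel\dotsb\parallel a^r$. An event in position $t$ is
  the $t$-th member of an antichain of size $d$, so the subsumption
  maps it into the $t$-th copy of $a^r$. Counting gives
  $s_t+r-s'_t=r$ for all $t$, and so $s=s'$.

  An HDA for the second expression has a cell whose conclist is the
  alternating word of length $d$. Its proper faces have all words over
  $\{a,b\}$ of length at most $\lfloor d/2\rfloor$ among their
  conclists. This gives at least $2^{\lfloor d/2\rfloor+1}$ cells.
\end{proof}

\subsection*{Large alphabets}

\begin{proof}[Proof of Proposition~\ref{p:alphabet}]
  By a theorem of Erd\H{o}s and Sachs~\cite{ES}, for each $D\ge3$
  there is a $D$-regular graph with $M\le D^{O(1)}$ vertices and no
  cycle of length at most $8$. Take its vertices as letters, and write
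  $\Gamma(p)$ for the set of neighbours of $p$. The expression
  \[
    \Bigl(\bigcup_x[x\,\ib]\Bigr)*
    \Bigl(\bigcup_p\Bigl(\bigcup_{x\in\Gamma(p)}[\ib\,x]\Bigr)*
    \Bigl(\bigcup_{y\in\Gamma(p)}[y\,\ib]\Bigr)\Bigr)^{+}*
    \Bigl(\bigcup_x[\ib\,x]\Bigr)
  \]
  has one thread and size $n=\Theta(MD)$. It denotes the words of
  length at least $2$ in which consecutive letters have a common
  neighbour.

  Let $X$ recognise it. For each non-backtracking walk
  $v_0\dotsm v_8$, fix an accepting path for $v_0v_2v_4v_6v_8$, and
  let $x_1,x_3,x_5,x_7$ be its $0$-cells between the letters. We claim
  that $i$ and $x_i$ determine $v_{t_i}$ for some
  $t_i\in\{i-1,i,i+1\}$. Let $I$ and $O$ be the sets of values of
  $v_{i-1}$ and $v_{i+1}$ over the walks with the given $x_i$. Any
  element of $I$ has a common neighbour with any element of $O$.
  Suppose neither set is a singleton. As there are no short cycles,
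  two distinct elements of $I$ either are at distance $4$, which would
  force $|O|=1$, or have a common neighbour $p$, which forces
  $O\subseteq\Gamma(p)$. Then also $I\subseteq\Gamma(p)$, and $v_i=p$
  for all these walks. This proves the claim.

  Since $t_7-t_1\ge4$, we have $2\le t_{i+2}-t_i\le4$ for some
  $i\in\{1,3,5\}$. Together with $i$, the $1$-cell from $x_i$ to
  $x_{i+2}$ then determines the walk between $t_i$ and $t_{i+2}$. Each
  $1$-cell plays this role for at most $3D^6$ of the $MD(D-1)^7$
  walks. So $X$ has $\Omega(MD^2)=\Omega(nD)$ cells, and
  $D\ge n^{\Omega(1)}$.
\end{proof}

\subsection*{From automata to expressions}

\begin{proof}[Proof of Proposition~\ref{p:back}]
  An HDA with $m$ cells has dimension less than $m$. As
  in~\cite[Section~7]{FJSZ}, regard it as a finite automaton with at
  most $2m$ states whose letters are steps and identities. Each letter
  has an expression of size $O(m)$, and state elimination gives size
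  $2^{O(m)}$.

  Gruber and Holzer~\cite{GH} exhibit an infinite family of
  deterministic automata with $m$ states over two letters whose
  languages need ordinary regular expressions of size $2^{\Omega(m)}$.
  These are HDAs with at most $3m$ cells. So it suffices to turn an
  expression $e$ of size $n$ that denotes a set of binary words into
  an ordinary one of size $n^{O(1)}$.

  In a parallel instance of a run of $e$, at most one child contains
  events, since otherwise some cut would carry two. We may therefore
  replace $v\parallel w$ by the union of those operands whose sibling
  accepts $\varepsilon$. The token machine becomes an ordinary
  automaton with silent transitions, which reads $a$ at $[a\,\ib]$. It
  has at most nine states per node, and its transitions join equal or
  adjacent nodes. Rank the nodes as in Section~\ref{s:heavy}, with
  $d=1$, and eliminate states in order of decreasing rank. By (R),
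  when rank $s$ is eliminated, no transition joins two different nodes
  of rank $s$, and each other node is joined to at most three of them.
  Each of the $O(\log n)$ rounds thus multiplies the size of the
  largest label by at most a constant.
\end{proof}

\section{Conclusion}

The Kleene theorem for HDAs holds with single-exponential translations
in both directions. The cost of passing from expressions to automata
is $(n/d)^{\Theta(d)}$ throughout the range of sizes and widths, and
its exponent is asymptotically $d$ for $d$ threads over a fixed
alphabet.

Several of our tools have precedents. Automata over starting and
terminating steps are used in~\cite{FJSZ,ABFZ,BDFZ}. Cells that store
information about their faces occur in the cylinders of~\cite{FJSZ}
and in the Myhill--Nerode construction of~\cite{FZ}. Removing silent
transitions by means of a balanced decomposition of the syntax tree is
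the idea of Hromkovi\v{c}, Seibert and Wilke~\cite{HSW}, and heavy
cuts carry it over to concurrent runs. The selection for short
intervals resembles Bennett's checkpoints for reversible
computation~\cite{Bennett}. Proposition~\ref{p:mid} avoids the
logarithmic overhead of that scheme.

We have not determined the best constant $c$ for which $c^{n+o(n)}$
cells always suffice, nor the true order of the error term in
Theorem~\ref{t:main}(2). We also do not know whether that sharper
bound holds when $d$ bounds only the width of the language.

\end{document}
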